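\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\tq}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\CPA}{\mathrm{CPA}_{\mathrm{prism}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\title{Counting the Shapes of Compact Covers\\ of Menger Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\K(M)$ for the compact subsets of a separable metrizable space $M$. Feng and Gartside showed that $(M,\K(M))$ fails to lie above $\omega^\omega$ in the relative Tukey order exactly when $M$ is Menger. Assuming $2^\bb>\cc$, they found $2^\bb$ Tukey types among Menger spaces.

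We prove in ZFC that there are $2^\dd$ Menger sets whose pairs are pairwise Tukey incomparable, and $2^{\cf(\dd)}\ge 2^\bb$ such sets with all finite powers Menger. It follows that there are exactly as many types as there are Menger sets of reals. The bound $2^\dd$ is sharp: in the Sacks model every Menger set is a union of $\aleph_1$ compact sets, and the number of types is $2^\dd=\cc$. In another model with the same values of $\dd$, $\cc$ and $2^\dd$, the number is $2^\cc$.

Applications are given to free topological groups and to generating families of compact sets.

\smallskip
Keywords: Tukey order, compact covers, Menger space, Sacks model.

MSC Classification: 03E04, 03E17, 03E35, 54D20, 54E35, 54H11.
\end{abstract}

\section{Introduction}

This paper is about the number of shapes that the compact covers of separable metrizable Menger spaces can take. We remove the set-theoretic hypothesis from the lower bound of Feng and Gartside \cite{FG}, raise that bound, and show that the new bound is attained in the Sacks model. The results are applied to free topological groups and to families of compact sets that generate a topology.

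Shapes are compared by the relative Tukey order. Given a subset $P'$ of a directed set $P$, call $D\subseteq P$ \emph{cofinal for $P'$} if each member of $P'$ lies below a member of $D$. Then $(P',P)\tq(Q',Q)$ means that some map $P\to Q$, a \emph{quotient}, sends every set cofinal for $P'$ to a set cofinal for $Q'$. Pairs lying above each other have the same \emph{Tukey type}, written $\te$. Let $\K(X)$ and $\F(X)$ be the compact and the finite subsets of a space $X$, ordered by inclusion. In $(X,\K(X))$ points are identified with singletons, so the cofinal sets are the compact covers. The identity map shows $(\F(X),\K(X))\tq(X,\K(X))$. The type of $(\omega^\omega,\K(\omega^\omega))$ is that of the directed set $\omega^\omega$.

A space is \emph{Menger} if, given open covers $\mathcal U_n$ for $n\in\omega$, finitely many sets can be taken from each $\mathcal U_n$ so that all the chosen sets together cover. It is \emph{strong Menger} if its finite powers are Menger. A \emph{Menger set} is a Menger subspace of the Cantor set. By \cite[Theorem~3.4]{FG}, a separable metrizable $M$ is Menger if and only if $(M,\K(M))\not\tq\omega^\omega$, and strong Menger if and only if $(\F(M),\K(M))\not\tq\omega^\omega$. By \cite[Theorem~3.7]{FG}, if $2^\bb>\cc$ then strong Menger sets realize $2^\bb$ types of pairs $(\F(M),\K(M))$. That proof counts sets, and it gives nothing when $2^\bb=\cc$. Four problems are then posed in \cite[Question~3.8]{FG}.
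\begin{itemize}
\item[(Q1)] Does ZFC give $2^\bb$ types of $(\F(M),\K(M))$ with $M$ strong Menger?
\item[(Q2)] Does ZFC give $2^\dd$ types of $(M,\K(M))$ with $M$ Menger?
\item[(Q3)] Is the number of types in (Q2) at most $2^\dd$?
\item[(Q4)] Can there be fewer types of the first kind than of the second?
\end{itemize}

Section~2 collects the tools. In Section~3 we answer (Q1) and (Q2) positively, and with antichains. Theorem~\ref{th:main} gives, in ZFC, $2^\dd$ Menger sets with pairwise incomparable $(M,\K(M))$. It also gives $2^{\cf(\dd)}$ strong Menger sets such that $(\F(M),\K(M))\not\tq(N,\K(N))$ for distinct members. Recall that $\bb\le\cf(\dd)$. The sets are scale sets, as in \cite{BaSh,BaTs,TZ}, and they are distinguished by stationary sets, a device used for Tukey types by Todorcevic \cite{To}. The difficulty is that there are $\cc$ potential quotients and the construction has only $\dd$ steps. We overcome it by enlarging each quotient to one of $\dd$ closed relations fixed in advance. As a consequence, the number of types equals the number of Menger (respectively, strong Menger) sets: see Theorem~\ref{th:count}.

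Next we turn to upper bounds. Haberl, Szewczak and Zdomskyy \cite{HSZ} proved that in the Sacks model totally imperfect Menger sets have size at most $\aleph_1$. They also proved that there Hurewicz sets, consonant sets and their complements are unions of $\aleph_1$ compact sets. Theorem~\ref{th:sacks} extends the latter conclusion to all Menger sets. So in that model there are exactly $2^\dd=\cc$ types, and $2^\dd$ cannot be replaced by $2^\cc$, or by $\cc^+$, in ZFC. Example~\ref{ex:hechler} is a model with more than $2^\dd$ types. Thus (Q3) is independent of ZFC, even when $2^\dd<2^\cc$.

Two points are not settled. We reduce (Q4) to comparing the numbers of Menger and of strong Menger sets, but we do not decide it. And for \emph{strong} Menger spaces our lower bound falls short of $2^\dd$ in one case: when $\dd$ is singular, $\dd<\cc$, and $2^\lambda<2^\dd$ for all $\lambda<\dd$.

Section~4 contains the applications. Both give in ZFC large families that were obtained consistently in \cite{FG} and \cite{FG2}.

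\section{Basic Tools for Relative Tukey Quotients}

Throughout, $M$ and $N$ are non-empty separable metrizable spaces. Closed subspaces of Menger spaces are Menger, as are their products with compact spaces. Every separable metrizable space of size less than $\dd$ is Menger. The least number of compact sets covering $\omega^\omega$ is $\dd$, and $\cf(\dd)$ is uncountable. For $R\subseteq Y\times Z$ and $A\subseteq Y$, write $R[A]=\{z:(y,z)\in R\text{ for some }y\in A\}$.

The first two lemmas are versions of results in \cite{GM} and \cite[Theorem~3.1]{FG}. We prove them in the form needed here.

\begin{lem}\label{l:mono}
Let $\mathcal S$ be either the set of singletons of $M$ or $\F(M)$. If $(\mathcal S,\K(M))\tq(N,\K(N))$, then there is an order-preserving $\phi:\K(M)\to\K(N)$ such that $\{\phi(a):a\in\mathcal S\}$ covers $N$.
\end{lem}
\begin{proof}
Let $\phi_0$ be a quotient. For $y\in N$ the family $\{K:y\notin\phi_0(K)\}$ is not cofinal for $\mathcal S$. So there is $a_y\in\mathcal S$ such that $y\in\phi_0(K)$ whenever $a_y\subseteq K$. Let $\phi(K)$ be the closure of $\{y:a_y\subseteq K\}$, which is a closed subset of $\phi_0(K)$.
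\end{proof}

\begin{lem}\label{l:rel}
Let $M$ and $N$ be subspaces of a compact metrizable space $Z$, and let $\phi:\K(M)\to\K(N)$ be order-preserving. For $a\in\F(M)$ and $k\ge1$, let $R_{a,k}$ be the closure in $Z^k\times Z$ of
\[\{(\mathbf p,y):\mathbf p\in M^k,\ y\in\phi(a\cup\{p_1,\dots,p_k\})\}.\]
Then $R_{a,k}[\{\mathbf p\}]$ is a compact subset of $N$ for every $\mathbf p\in M^k$.
\end{lem}
\begin{proof}
The set is closed in $Z$. Let $y$ belong to it, and take $(\mathbf p^n,y_n)$ from the displayed set converging to $(\mathbf p,y)$. The coordinates of $\mathbf p$ and of all the $\mathbf p^n$, together with $a$, form a compact set $K\subseteq M$. Every $y_n$ is in $\phi(K)$, and hence so is $y$.
\end{proof}

\begin{cor}\label{c:few}
For a subspace $M$ of the Hilbert cube, at most $\cc$ subspaces $N$ of the Hilbert cube satisfy $(\F(M),\K(M))\tq(N,\K(N))$.
\end{cor}
\begin{proof}
Each such $N$ equals $\bigcup_kR_{\emptyset,k}[M^k]$ for a sequence of closed sets $R_{\emptyset,k}$.
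\end{proof}

The last tool is due to van Engelen \cite{vE}. We recall the short argument.

\begin{lem}\label{l:cof}
If $A$ is a Borel subset of a compact metrizable space, then $\K(A)$ has a cofinal subset of size at most $\dd$.
\end{lem}
\begin{proof}
In the Vietoris topology $\K(A)$ is coanalytic, so it is a union of $\aleph_1$ Borel sets. Each non-empty one is a continuous image of $\omega^\omega$. Hence $\K(A)$ is covered by at most $\dd$ compact families. The union of each such family is a compact subset of $A$, and these unions are cofinal.
\end{proof}

\section{Compact Covers of Menger Spaces}

We construct a scale in Section~\ref{ss:scale} and extract antichains from it in Section~\ref{ss:anti}. Types are counted in Section~\ref{ss:count}, and upper bounds are the subject of Section~\ref{ss:upper}.

\subsection{A Scale and Its Subsets}\label{ss:scale}

Identify the Cantor set $C=2^\omega$ with $\mathcal P(\omega)$, and let $\Fin$ be the set of finite subsets of $\omega$. Recall that $C\setminus\Fin$ is homeomorphic to $\omega^\omega$. For $\mathbf z\in C^k$ put
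\[[\mathbf z]_m=\{\mathbf w\in C^k:w_i\cap m=z_i\cap m\text{ for all }i\}.\]
Given $g\in\omega^\omega$, call $n$ a \emph{$g$-gap} of $x\in C$ if $x\cap[n,g(n))=\emptyset$. A $g$-gap of a tuple is a number that is a $g$-gap of every coordinate. If $g\le h$ then every $h$-gap is a $g$-gap.

\begin{lem}\label{l:gap}
If $L\subseteq C^k$ is compact and disjoint from $\Fin^k$, then there is $g$ such that no member of $L$ has a $g$-gap.
\end{lem}
\begin{proof}
Choose $g(n)\ge n$ so that $[\mathbf w]_{g(n)}$ misses $L$ for each of the finitely many $\mathbf w\in\mathcal P(n)^k$. If $n$ is a $g$-gap of $\mathbf p$, then $\mathbf p\in[\mathbf w]_{g(n)}$, where $w_i=p_i\cap n$.
\end{proof}

Fix a family $\{h_\xi:\xi<\dd\}$ cofinal in $(\omega^\omega,\le)$. Let $D_\xi$ be the Borel set
\[D_\xi=\Fin\cup\{y\in C:y\text{ has only finitely many }h_\xi\text{-gaps}\}.\]
Every countable subset of $C$ lies in some $D_\xi$. Indeed, it suffices that for each infinite member $y$ of the set, $h_\xi(n)>\min(y\setminus n)$ for almost all $n$.

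\begin{lem}\label{l:major}
There are $k_\eta\ge1$, $\xi_\eta<\dd$ and compact $R_\eta\subseteq C^{k_\eta}\times C$, for $\eta<\dd$, such that:

(1) $R_\eta[\Fin^{k_\eta}]\subseteq D_{\xi_\eta}$, and

(2) if $R\subseteq C^k\times C$ is compact and $R[\Fin^k]$ is countable, then $R\subseteq R_\eta$ for some $\eta$ with $k_\eta=k$.
\end{lem}
\begin{proof}
The condition $R[\Fin^k]\subseteq D_\xi$ says that $R$ is contained in the Borel set
\[(C^k\times C)\setminus(\Fin^k\times(C\setminus D_\xi)).\]
Apply Lemma~\ref{l:cof} to this set for each $k$ and $\xi$, and list all the resulting compact sets.
\end{proof}

We now choose distinct points $x_\alpha\in C\setminus\Fin$, for $\alpha<\dd$, by recursion. Suppose $x_\delta$ has been chosen and $x_\delta\notin D_{\xi_\eta}$. Then the compact set $\{\mathbf p:(\mathbf p,x_\delta)\in R_\eta\}$ misses $\Fin^{k_\eta}$. Let $g_{\eta,\delta}$ be a function given for it by Lemma~\ref{l:gap}. Put
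\[\G_\alpha=\{h_\xi:\xi\le\alpha\}\cup\{g_{\eta,\delta}:\eta,\delta<\alpha\text{ and }x_\delta\notin D_{\xi_\eta}\}.\]
This set has size at most $|\alpha|+\aleph_0$. We arrange the following.
\begin{itemize}
\item[$(*)$] If $F\subseteq\dd$ is finite and non-empty and $g\in\G_{\min F}$, then the tuple $(x_\alpha)_{\alpha\in F}$ has infinitely many $g$-gaps.
\end{itemize}

At stage $\alpha$, consider a finite $F\subseteq\alpha$ and $g\in\G_{\min(F\cup\{\alpha\})}$. The set $A$ of $g$-gaps of $(x_\beta)_{\beta\in F}$ is infinite, where $A=\omega$ if $F$ is empty. The points with only finitely many $g$-gaps in $A$ form the set
\[\bigcup_m\{x\in C:x\cap[n,g(n))\ne\emptyset\text{ for all }n\in A\setminus m\}.\]
This is a countable union of compact subsets of $C\setminus\Fin$. As $F$ and $g$ vary we obtain at most $|\alpha|+\aleph_0<\dd$ compact sets. So we can choose $x_\alpha\in C\setminus\Fin$ outside all of them and different from the earlier points. This preserves $(*)$ and completes the recursion. Note that $(*)$ implies $x_\delta\notin D_\xi$ whenever $\xi\le\delta$.

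Let $\kappa=\cf(\dd)$, and fix a strictly increasing cofinal map $e:\kappa\to\dd$. Define
\[X_S=\Fin\cup\{x_\alpha:\alpha\in S\}\quad(S\subseteq\dd),\qquad Y_S=X_{e[S]}\quad(S\subseteq\kappa).\]
Given $\theta:\F(Y_S)\to\dd$, call $i<\kappa$ \emph{$\theta$-closed} if $\theta(a)\le e(i)$ for all finite $a\subseteq Y_{S\cap i}$. Each $Y_{S\cap i}$ has size less than $\kappa$, and $\kappa$ is regular and uncountable. So the $\theta$-closed ordinals contain a club subset of $\kappa$.

The next proof follows the usual arguments for scales \cite{BaTs,TZ}.

\begin{prop}\label{pr:menger}\

(1) Every $X_S$ is Menger, and its compact subsets are countable.

(2) Every $Y_S$ is strong Menger.
\end{prop}
\begin{proof}
For (1), let $U\supseteq\Fin$ be open in $C$. Apply Lemma~\ref{l:gap} to $C\setminus U$ to get $g$, and take $\xi$ with $g\le h_\xi$. By $(*)$, $x_\alpha\in U$ for all $\alpha\ge\xi$. Hence $|X_S\setminus U|<\dd$.

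Given a sequence of open covers of $X_S$, cover $\Fin$ using one set from each even-numbered cover. Fewer than $\dd$ points remain, and they can be covered by finite selections from the odd-numbered covers. So $X_S$ is Menger. An uncountable compact subset of $X_S$ would contain a Cantor set missing $\Fin$. Taking $U$ to be the complement of that Cantor set would give $\cc<\dd$, which is false.

For (2), let $\mathcal U_n$ be covers of $Y_S^k$ by open subsets of $C^k$, and put $L_n=C^k\setminus\bigcup\mathcal U_n$. For each $m$ the set $\{\mathbf z:[\mathbf z]_m\cap L_n=\emptyset\}$ is compact, so finitely many members of $\mathcal U_n$ cover it. It therefore suffices to find $f\in\omega^\omega$ such that every $\mathbf z\in Y_S^k$ satisfies $[\mathbf z]_{f(n)}\cap L_n=\emptyset$ for some $n$.

For finite $a\subseteq Y_S$, let $g_a(n)$ be the least $m\ge n$ such that $[\mathbf w]_m$ misses $L_n$ for all $\mathbf w\in(a\cup\mathcal P(n))^k$. Choose $\theta(a)$ with $g_a\le h_{\theta(a)}$. Let $i$ be $\theta$-closed, put $\delta=e(i)$, and define $f(n)=\min(x_\delta\setminus n)$.

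Take $\mathbf z\in Y_S^k$, and let $a$ be the set of its coordinates that lie in $Y_{S\cap i}$. The other coordinates are $x_\alpha$ for $\alpha$ in a finite set $F\subseteq[\delta,\dd)$. The function $g=h_{\theta(a)}$ is in $\G_\delta$. By $(*)$ there is a $g$-gap $n$ of $(x_\alpha)_{\alpha\in F\cup\{\delta\}}$. Then $f(n)\ge g(n)\ge g_a(n)$. Obtain $\mathbf w$ from $\mathbf z$ by replacing $x_\alpha$ with $x_\alpha\cap n$ for each $\alpha\in F$. Now
\[[\mathbf z]_{f(n)}\subseteq[\mathbf z]_{g(n)}=[\mathbf w]_{g(n)}\subseteq[\mathbf w]_{g_a(n)},\]
and the last set misses $L_n$.
\end{proof}

\begin{re}\label{r:dc}
If $\dd=\cc$, every $X_S$ can be made strong Menger. List in order type $\dd$ all sequences $(L_n)_n$ of compact subsets of a finite power of $C$. Add to $\G_\alpha$ the functions $g_a$ determined by the first $\alpha$ sequences and the finite sets $a\subseteq\Fin\cup\{x_\beta:\beta<\alpha\}$, whenever these functions are defined. The size bound on $\G_\alpha$ is unchanged. The proof of (2) then works for $X_S$, with $\delta$ any ordinal above the index of $(L_n)_n$, with $a$ the set of coordinates in $X_{S\cap\delta}$, and with $g=g_a$.
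\end{re}

\subsection{Antichains}\label{ss:anti}

The functions $g_{\eta,\delta}$ ensure that an order-preserving map cannot produce $x_\delta$ from later points of the scale, provided $\delta$ is large enough.

\begin{lem}\label{l:key}
Let $S,T\subseteq\dd$, and let $\phi:\K(X_S)\to\K(X_T)$ be order-preserving. For each finite $a\subseteq X_S$ there is $\theta(a)<\dd$ such that
\[x_\delta\notin\phi(a\cup\{x_\alpha:\alpha\in F\})\]
whenever $\theta(a)\le\delta<\dd$ and $F$ is a finite subset of $S\setminus(\delta+1)$.
\end{lem}
\begin{proof}
Take the relations $R_{a,k}$ of Lemma~\ref{l:rel}, with $Z=C$. The set $R_{a,k}[\Fin^k]$ is a countable union of compact subsets of $X_T$, so it is countable by Proposition~\ref{pr:menger}. Lemma~\ref{l:major} gives $\eta(k)$ with $R_{a,k}\subseteq R_{\eta(k)}$. Let $\theta(a)<\dd$ exceed $\eta(k)$ and $\xi_{\eta(k)}$ for all $k\ge1$.

Fix $\delta\ge\theta(a)$. Then $x_\delta\notin D_{\xi_{\eta(k)}}$ for every $k$. Since
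\[\phi(a)\subseteq R_{a,1}[\Fin]\subseteq D_{\xi_{\eta(1)}},\]
the claim holds for empty $F$.

Suppose $|F|=k\ge1$, and put $\eta=\eta(k)$ and $\mathbf p=(x_\alpha)_{\alpha\in F}$. The function $g_{\eta,\delta}$ is defined. It belongs to $\G_{\min F}$, because $\eta<\delta<\min F$. By $(*)$, $\mathbf p$ has a $g_{\eta,\delta}$-gap. By the choice of $g_{\eta,\delta}$ this means $(\mathbf p,x_\delta)\notin R_\eta$. Hence $(\mathbf p,x_\delta)\notin R_{a,k}$, and the claim follows.
\end{proof}

\begin{prop}\label{pr:stat}\

(1) If $S,T\subseteq\dd$ and $(X_S,\K(X_S))\tq(X_T,\K(X_T))$, then there is $\theta<\dd$ such that $(T\setminus S)\cap\lambda$ is non-stationary in $\lambda$ for every regular uncountable $\lambda$ with $\theta<\lambda\le\dd$.

(2) If $S,T\subseteq\kappa$ and $(\F(Y_S),\K(Y_S))\tq(Y_T,\K(Y_T))$, then $T\setminus S$ is non-stationary in $\kappa$.
\end{prop}
\begin{proof}
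In each case take $\phi$ from Lemma~\ref{l:mono}, and the ordinals $\theta(a)$ from Lemma~\ref{l:key}.

For (1), let $\theta=\theta(\emptyset)$ and fix $\lambda$. For each $z\in X_S$ the set $\{\beta<\lambda:x_\beta\in\phi(\{z\})\}$ is countable, hence bounded in $\lambda$. So there is a club of $\delta\in(\theta,\lambda)$ such that $x_\delta\notin\phi(\{z\})$ for all $z\in X_{S\cap\delta}$. For such $\delta$, Lemma~\ref{l:key} also gives $x_\delta\notin\phi(\{x_\alpha\})$ for all $\alpha\in S$ above $\delta$. The sets $\phi(\{z\})$ cover $X_T$. So if $\delta\in T$, we must have $\delta\in S$.

For (2), suppose that $i\in T\setminus S$ is $\theta$-closed, and put $\delta=e(i)$. Then $x_\delta\in\phi(b)$ for some finite $b\subseteq Y_S$. As $i\notin S$, we can write $b=a\cup\{x_\alpha:\alpha\in F\}$ with $a\subseteq Y_{S\cap i}$ and $F\subseteq e[S]\setminus(\delta+1)$. Since $\theta(a)\le\delta$, this contradicts Lemma~\ref{l:key}. So $T\setminus S$ misses a club.
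\end{proof}

\begin{thm}\label{th:main}
The following hold in ZFC.

(1) There is a family of $2^\dd$ Menger sets such that $(M,\K(M))\not\tq(N,\K(N))$ for any distinct members $M$ and $N$.

(2) There is a family of $2^{\cf(\dd)}$ strong Menger sets such that, for any distinct members $M$ and $N$, we have $(\F(M),\K(M))\not\tq(N,\K(N))$. Hence the pairs $(M,\K(M))$ form an antichain, and so do the pairs $(\F(M),\K(M))$.

All these sets are uncountable, have no isolated points, and have only countable compact subsets.
\end{thm}
\begin{proof}
Let $\lambda$ be regular and uncountable. By Solovay's theorem there are pairwise disjoint stationary sets $S^\lambda_{\zeta,j}\subseteq\lambda$, for $\zeta<\lambda$ and $j<2$. When $\lambda=\mu^+$ we take them inside the interval $(\mu,\mu^+)$. For $f:\lambda\to2$ put
\[S^\lambda(f)=\bigcup_{\zeta<\lambda}S^\lambda_{\zeta,f(\zeta)}.\]
If $f\ne f'$, then $S^\lambda(f')\setminus S^\lambda(f)$ is stationary in $\lambda$.

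By Propositions~\ref{pr:menger} and~\ref{pr:stat}(2), the sets $Y_{S^\kappa(f)}$, for $f:\kappa\to2$, witness (2). They also witness (1) if $\dd$ is regular.

Suppose $\dd$ is singular. For $f:\dd\to2$ let
\[S(f)=\bigcup\{S^{\mu^+}(f\rest\mu^+):\mu<\dd\text{ an infinite cardinal}\}.\]
The intervals $(\mu,\mu^+)$ are pairwise disjoint. So if $f\ne f'$, then $(S(f')\setminus S(f))\cap\mu^+$ is stationary in $\mu^+$ for all sufficiently large $\mu<\dd$. By Propositions~\ref{pr:menger} and~\ref{pr:stat}(1), the sets $X_{S(f)}$ witness (1).

The last sentence follows from Proposition~\ref{pr:menger} and the density of $\Fin$ in $C$.
\end{proof}

\subsection{The Number of Types}\label{ss:count}

Let $\mathsf m$ be the number of Menger sets, and $\mathsf s$ the number of strong Menger sets. We get the same numbers if we count subspaces of the Hilbert cube. Indeed, the preimage of $M$ under a continuous map of $C$ onto the cube is homeomorphic to a closed subspace of $C\times M$, and distinct sets have distinct preimages.

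\begin{thm}\label{th:count}
As $M$ ranges over separable metrizable Menger spaces, the pairs $(M,\K(M))$ have exactly $\mathsf m$ Tukey types, and so do the pairs $(\F(M),\K(M))$. For strong Menger spaces both numbers are $\mathsf s$.

Moreover $\mathsf m\ge2^\dd$ and $\mathsf s\ge2^{\cf(\dd)}$. We have $\mathsf s\ge2^\dd$ if $\dd$ is regular, if $\dd=\cc$, or if $2^\lambda=2^\dd$ for some $\lambda<\dd$.
\end{thm}
\begin{proof}
In any of the four cases, let $t$ be the number of types and $\nu$ the number of relevant subspaces of the Hilbert cube. Clearly $t\le\nu$. By Corollary~\ref{c:few}, each type is realized by at most $\cc$ subspaces, so $\nu\le t\cdot\cc$. By Theorem~\ref{th:main}(2), $t\ge2^{\cf(\dd)}\ge\cc$. Hence $t=\nu$.

The lower bounds follow from Theorem~\ref{th:main}, Remark~\ref{r:dc}, and the fact that all subsets of a set of size $\lambda<\dd$ are strong Menger.
\end{proof}

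Thus (Q4) is equivalent to the second question below. A negative answer to the first would answer the second positively.

\begin{qu}
Is $\mathsf s\ge2^\dd$ a theorem of ZFC? Is $\mathsf s<\mathsf m$ consistent?
\end{qu}

\subsection{The Upper Bound}\label{ss:upper}

We use the Covering Property Axiom of Ciesielski and Pawlikowski \cite{CP}. For $\alpha<\omega_1$, let $\Phi_\alpha$ be the set of continuous $f:C^\alpha\to C^\alpha$ such that
\[x\rest\beta=y\rest\beta\iff f(x)\rest\beta=f(y)\rest\beta\qquad\text{for all }x,y\in C^\alpha\text{ and }\beta\le\alpha.\]
These maps are injective, and $\Phi_\alpha$ is closed under composition. Their ranges are the \emph{iterated perfect} subsets of $C^\alpha$.

Let $Z$ be a Polish space without isolated points. A family $\mathcal E$ of Cantor subsets of $Z$ is \emph{prism-dense} if, whenever $0<\alpha<\omega_1$, $E\subseteq C^\alpha$ is iterated perfect and $j:E\to Z$ is a continuous injection, there is an iterated perfect $E'\subseteq E$ with $j[E']\in\mathcal E$. The axiom $\CPA$ states that $\cc=\aleph_2$ and that, for every such $Z$ and prism-dense $\mathcal E$, at most $\aleph_1$ members of $\mathcal E$ suffice to cover all but at most $\aleph_1$ points of $Z$. It holds in the Sacks model \cite{CP}.

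We also use the Menger game on $M$. In round $n$, One plays an open cover of $M$ and Two selects finitely many of its members. Two wins if the selected sets cover $M$. By a theorem of Hurewicz (see \cite[Theorem~13]{Sch}), One has no winning strategy when $M$ is Menger.

The next result is a theorem of ZFC. The idea of running a fusion through the Menger game, around coherent finite sets of points outside $M$, comes from \cite[Section~2]{HSZ}. There the points are available because $M$ is totally imperfect. Here we obtain them by an induction on projections.

\begin{thm}\label{th:dich}
Let $0<\alpha<\omega_1$, and let $M\subseteq C^\alpha$ be Menger. Then some iterated perfect subset of $C^\alpha$ is contained in $M$ or is disjoint from $M$.
\end{thm}
\begin{proof}
Call a subset of $C^\alpha$ \emph{thin} if it is Menger and contains no iterated perfect subset of $C^\alpha$. If $M$ is thin and $f\in\Phi_\alpha$, then $f^{-1}M$ is thin: it is homeomorphic to a closed subspace of $M$, and $\Phi_\alpha$ is closed under composition. Let $\pi_\beta:C^\alpha\to C^\beta$ be the projection. We prove the following by induction on $\beta\le\alpha$.
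\begin{itemize}
\item[$(\dagger_\beta)$] For every thin $M$ there is $g\in\Phi_\beta$ with $\ran g\subseteq\pi_\beta(C^\alpha\setminus M)$.
\end{itemize}
The theorem is $(\dagger_\alpha)$, and $(\dagger_0)$ says only that $M\ne C^\alpha$. Let $0<\beta\le\alpha$, and assume $(\dagger_\gamma)$ for all $\gamma<\beta$.

\smallskip
\emph{Step 1. If $\gamma<\beta$ and $M_1,\dots,M_r$ are thin, then the sets $\pi_\gamma(C^\alpha\setminus M_i)$ have a common point.}

Suppose the range of $g\in\Phi_\gamma$ lies in the first $i$ of these sets. For $i=0$ take the identity. Let $\tilde g\in\Phi_\alpha$ act as $g$ on the coordinates below $\gamma$ and as the identity on the rest. Apply $(\dagger_\gamma)$ to $\tilde g^{-1}M_{i+1}$ to get $g'\in\Phi_\gamma$. Since $\pi_\gamma\circ\tilde g=g\circ\pi_\gamma$, the range of $g\circ g'$ lies in the first $i+1$ sets. After $r$ steps the claim follows.

\smallskip
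Now fix a thin $M$, and a sequence $(\zeta_n)_{n\in\omega}$ listing every ordinal below $\beta$ infinitely often. For distinct $s,t$, both in $2^n$ or both in $2^\omega$, put
\[\Delta(s,t)=\min\{\zeta_i:s(i)\ne t(i)\}.\]
A \emph{box} is a product $B=\prod_{\xi<\alpha}B(\xi)$, where $B(\xi)$ is the set of extensions of a finite sequence $\sigma_\xi\in2^{<\omega}$, and all but finitely many $\sigma_\xi$ are empty. The map that prefixes $\sigma_\xi$ to the $\xi$th coordinate, for every $\xi$, belongs to $\Phi_\alpha$ and has range $B$. An \emph{$n$-system} is a family of boxes $(B_s)_{s\in2^n}$ such that, for $s\ne t$ and $\Delta=\Delta(s,t)$,
\[B_s(\xi)=B_t(\xi)\text{ for all }\xi<\Delta,\qquad B_s(\Delta)\cap B_t(\Delta)=\emptyset.\]

\emph{Step 2. For every $n$-system there are points $y_s\in B_s\setminus M$ such that $y_s\rest\Delta(s,t)=y_t\rest\Delta(s,t)$ for all $s\ne t$.}

Let $b_s\in\Phi_\alpha$ be the prefixing map onto $B_s$, and let $\gamma=\max\{\zeta_i:i\le n\}$, so $\gamma<\beta$. By Step~1 there are points $w_s\notin b_s^{-1}M$ that all have the same restriction to $\gamma$. Put $y_s=b_s(w_s)$. These points are as required, because $\Delta(s,t)\le\gamma$ and $b_s$, $b_t$ use the same prefixes below $\Delta(s,t)$.

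\smallskip
\emph{Step 3. Passing to an $(n+1)$-system.}

Write $\alpha$ as an increasing union of finite sets $J_m$. Let $W_m(y)$ be the box of all $x$ with $x(\xi)\rest m=y(\xi)\rest m$ for every $\xi\in J_m$. Take points $y_s$ as in Step~2. Call $m\ge n$ \emph{admissible} if $W_m(y_s)\subseteq B_s$ for all $s\in2^n$. All large $m$ are admissible, and for admissible $m$ the boxes $W_m(y_s)$ form an $n$-system.

For $i<2$, obtain $B_{s^\frown i}$ from $W_m(y_s)$ by appending the digit $i$ to the sequence defining its $\zeta_n$th factor. These boxes form an $(n+1)$-system. To check this, consider distinct $s^\frown i$ and $t^\frown j$. Suppose first that $i\ne j$, and either $s=t$ or $\zeta_n<\Delta(s,t)$. Then the new value of $\Delta$ is $\zeta_n$, the factors below it agree, and the appended digits separate the factors at $\zeta_n$. In all other cases the value of $\Delta$ is unchanged, the factors below it remain equal, and the factors at it remain disjoint.

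\smallskip
\emph{Step 4. The game.}

We describe a strategy for One in the Menger game on $M$, starting with the $0$-system $B_\emptyset=C^\alpha$. In round $n$, One has an $n$-system, chooses points $y_s$ as in Step~2, and plays
\[\Big\{M\setminus\bigcup_{s\in2^n}W_m(y_s):m\text{ admissible}\Big\}.\]
This is an increasing open cover of $M$, since no $y_s$ is in $M$. One then takes an admissible $m$ whose set contains all the sets selected by Two, and uses it to form an $(n+1)$-system as in Step~3.

Some play according to this strategy is won by Two. For the systems of that play,
\[M\cap\bigcap_n\bigcup_{s\in2^n}B_s=\emptyset.\]
The boxes decrease along branches, and their diameters tend uniformly to $0$. So letting $v(s)$ be the point of $\bigcap_nB_{s\rest n}$ defines a continuous map $v:2^\omega\to C^\alpha\setminus M$. If $s\ne t$, then $\Delta(s\rest n,t\rest n)=\Delta(s,t)$ for all large $n$. Hence the first coordinate at which $v(s)$ and $v(t)$ differ is $\Delta(s,t)$.

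Let $u:2^\omega\to C^\beta$ be the homeomorphism for which $u(s)(\xi)$ lists, in order, the digits $s(n)$ with $\zeta_n=\xi$. The points $u(s)$ and $u(t)$ also first differ at $\Delta(s,t)$. Therefore $g=\pi_\beta\circ v\circ u^{-1}$ belongs to $\Phi_\beta$, and it witnesses $(\dagger_\beta)$.
\end{proof}

\begin{thm}\label{th:sacks}
Assume $\CPA$. If $M$ is a Menger subspace of a Polish space $Z$ without isolated points, then $M$ and $Z\setminus M$ are unions of at most $\aleph_1$ compact sets. Consequently $\mathsf s=\mathsf m=2^\dd=2^{\aleph_1}$.

In particular, in the Sacks model over a ground model of GCH, each of the four numbers of types in Theorem~\ref{th:count} equals $2^\dd=\cc=\aleph_2$.
\end{thm}
\begin{proof}
Let $\mathcal E$ consist of the Cantor subsets of $Z$ that are contained in $M$ or disjoint from $M$. Take $f\in\Phi_\alpha$ and a continuous injection $j:\ran f\to Z$. The set $(j\circ f)^{-1}M$ is homeomorphic to a closed subspace of $M$, so it is Menger. By Theorem~\ref{th:dich} there is $g\in\Phi_\alpha$ with $j[\ran(f\circ g)]\in\mathcal E$. Thus $\mathcal E$ is prism-dense.

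By $\CPA$, the space $Z$ is covered by at most $\aleph_1$ members of $\mathcal E$ and at most $\aleph_1$ singletons. This proves the first claim. It follows that $\mathsf m\le\cc^{\aleph_1}=2^{\aleph_1}$. On the other hand, Theorem~\ref{th:count} gives $2^{\aleph_1}\le\mathsf s\le\mathsf m$ and $2^{\aleph_1}\le2^\dd\le\mathsf m$. Finally, $2^{\aleph_1}=\aleph_2$ in the model named.
\end{proof}

The other half of the independence of (Q3) is a standard forcing argument. Compare \cite{HSZ}, where $\dd<\cc$ is shown to be consistent with a totally imperfect Menger set of size $\cc$.

\begin{ex}\label{ex:hechler}
It is consistent that $\dd=\aleph_1$ and $2^\dd=\cc=\aleph_2$, while each of the four numbers of types equals $2^\cc$.
\end{ex}
\begin{proof}
Over a model $V$ of $\cc=2^{\aleph_1}=\aleph_2$, iterate Hechler forcing with finite support for $\omega_1$ steps. The iteration is ccc and has size $\aleph_2$. So $\cc=2^{\aleph_1}=\aleph_2$ in the extension, and the Hechler reals witness $\dd=\aleph_1$.

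In the extension, let $M$ be any subset of $C\cap V$, and take a sequence of open covers of $M^k$. Refine them to covers $\{U^n_m:m\in\omega\}$ by basic clopen sets. This double sequence is coded by a real, so it lies in an intermediate model. For each $\mathbf z\in M^k$, so does the function $n\mapsto\min\{m:\mathbf z\in U^n_m\}$. The next Hechler real $d$ eventually dominates all these functions. Hence the sets $U^n_m$ with $m\le d(n)$ cover $M^k$. Thus $M$ is strong Menger, and $\mathsf s=\mathsf m=2^\cc$. Now apply Theorem~\ref{th:count}.
\end{proof}

\section{Applications}

\subsection{Free Topological Groups of Strong Menger Sets}

Let $F(M)$, $A(M)$, $L(M)$ and $L_p(M)$ be the free topological group, the free Abelian topological group, the free locally convex space, and the last with its weak topology. If $2^\bb>\cc$, then \cite[Example~4.4]{FG} provides $2^\bb$ strong Menger sets for which these objects are pairwise non-homeomorphic. We can drop the hypothesis and strengthen the conclusion.

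\begin{cor}
There is a family of $2^{\cf(\dd)}$ strong Menger sets such that, for distinct members $M$ and $N$ and for $G$ any of $F$, $A$, $L$, $L_p$, the space $G(N)$ is not a continuous image of a closed subspace of $G(M)$.
\end{cor}
\begin{proof}
Use the family of Theorem~\ref{th:main}(2). Its members are metrizable and not compact, so \cite[Proposition~4.2]{FG} gives $(\F(M),\K(M))\te(\F(G(M)),\K(G(M)))$. If $Y$ is a closed subspace or a continuous image of $X$, then $(X,\K(X))\tq(Y,\K(Y))$. Also $N$ is closed in $G(N)$. So a counterexample would give $(\F(M),\K(M))\tq(N,\K(N))$, which is false.
\end{proof}

\subsection{Generating Families of Compact Sets}

A family $\mathcal C\subseteq\K(M)$ is \emph{generating} if for each non-closed $A\subseteq M$ there is $K\in\mathcal C$ such that $A\cap K$ is not closed. The \emph{$k$-structure} $\mathbf k(M)$ of \cite{FG2} is a relation whose cofinal sets are the generating families. As before, $\tq$ means that some map carries cofinal sets to cofinal sets. Many $k$-structures of Menger sets incomparable with $\omega^\omega$ are obtained consistently in \cite{FG2}, where the lack of ZFC examples is pointed out. The next lemma lets us transfer our antichain.

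\begin{lem}\label{l:k}
If some $\phi:\K(M)\to\K(N)$ carries generating families to covers of $N$, then $(M,\K(M))\tq(N,\K(N))$.
\end{lem}
\begin{proof}
For $y\in N$, the family $\{K:y\notin\phi(K)\}$ is not generating. Take a non-closed set witnessing this, and a sequence $\tau_y$ in that set converging to a point $p(y)$ outside it. Then $y\in\phi(K)$ whenever $K$ contains a tail of $\tau_y$.

Let $L\in\K(M)$, and let $(y_n)_n$ be a sequence in $p^{-1}L$. Passing to a subsequence, assume $p(y_n)\to x\in L$. Choose a tail of $\tau_{y_n}$ within distance $2^{-n}$ of $p(y_n)$. These tails, the points $p(y_n)$ and $x$ form a compact set $K$. All the $y_n$ lie in $\phi(K)$, so they have a subsequence converging in $N$. Hence $p^{-1}L$ has compact closure in $N$. The map $L\mapsto\overline{p^{-1}L}$ carries compact covers to compact covers.
\end{proof}

\begin{cor}
In ZFC there are $2^\dd$ Menger sets whose $k$-structures are Tukey incomparable with each other and with $\omega^\omega$.
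\end{cor}
\begin{proof}
Use the family of Theorem~\ref{th:main}(1). Its members have no isolated points, so their generating families are covers. By Lemma~\ref{l:k}, $\mathbf k(M)\tq\mathbf k(N)$ would give $(M,\K(M))\tq(N,\K(N))$, which fails for distinct members.

Likewise $\mathbf k(M)\tq\omega^\omega$ would give $(M,\K(M))\tq\omega^\omega$. This is impossible by \cite[Theorem~3.4]{FG}, as $M$ is Menger. Finally, $\omega^\omega\tq\mathbf k(M)$ would give $\omega^\omega\tq(M,\K(M))$. Then $M$ would be analytic, by Lemmas~\ref{l:mono} and~\ref{l:rel}. But $M$ is uncountable and contains no Cantor set.
\end{proof}

\end{document}
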